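\documentclass[11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Obs}{Observation}[section]
\newtheorem{Remark}{Remark}[section]
\newcommand{\Fin}{\mathrm{Fin}(\beta)}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ep}{\varepsilon}

\title{Weak finiteness of beta-expansions\\ characterizes Pisot and Salem numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A base $\beta>1$ has the \emph{weak finiteness property} (W) if every nonnegative element of $\Z[1/\beta]$ can be written as $x-y$, where $x$ and $y$ have finite beta-expansions and $y$ is arbitrarily small. Akiyama, Rao and Steiner showed that such a base is a Pisot or a Salem number, and Barge proved (W) for all Pisot numbers. We prove (W) for all Salem numbers, which completes the classification. It follows that (W) is already decided by the natural numbers, in contrast with the finiteness properties of Frougny and Solomyak.
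\end{abstract}

\section{Introduction}

In an integer base, sums and nonnegative differences of terminating expansions terminate. In a non-integer base this usually fails, and the properties (F), (PF), (F$_1$) and (W) recalled below measure how much of it survives. The basic problem for each of them is to find all bases which have it. In this paper, we solve this problem for (W).

Let $\beta>1$ and let $T(x)=\beta x-\lfloor\beta x\rfloor$ on $[0,1)$. The digits of $x\in[0,1)$ are $a_k(x)=\lfloor\beta T^{k-1}(x)\rfloor$, and $x=\sum_{k\ge1}a_k(x)\beta^{-k}$. The \emph{beta-expansion} of any $x\ge0$ is obtained by expanding $\beta^{-n}x<1$ and multiplying by $\beta^n$. Let $\Fin$ be the set of $x\geq0$ with only finitely many nonzero digits. Frougny and Solomyak \cite{FS} introduced the conditions
\[
\begin{array}{ll}
\text{(F$_1$)}&\N\subset\Fin,\\
\text{(PF)}&\N_0[1/\beta]\subset\Fin,\\
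\text{(F)}&\Z[1/\beta]\cap[0,\infty)\subset\Fin,
\end{array}
\]
where $\N_0=\N\cup\{0\}$. Each of them forces $\beta$ to be a \emph{Pisot number}, that is, an algebraic integer whose other conjugates have modulus less than $1$. Many Pisot numbers satisfy none of them, and the three conditions are different. Akiyama \cite{A06} described the bases with (PF) and without (F). Takamizo \cite{Tak} found bases with (F$_1$) and without (PF), and Carvalho and Moreira \cite{CM} found further ones.

Allowing a small correction gives two weaker conditions:
\[
\begin{array}{ll}
\text{(W)}&\text{for all $t\in\Z[1/\beta]\cap[0,\infty)$ and $\ep>0$, there is $y\in[0,\ep)$ with $y,\,y+t\in\Fin$;}\\
\text{(W$_1$)}&\text{the same holds for all $t\in\N$.}
\end{array}
\]
Property (W) goes back to Hollander \cite{Hol}, and (W$_1$) is its counterpart to (F$_1$). For Pisot units, (W) is equivalent to the tiling property of the dual tiles (\cite{A02}) and to the almost everywhere injectivity of arithmetic codings (\cite{Sid}). Akiyama, Rao and Steiner \cite{ARS} showed that a base with (W) is a Pisot number or a \emph{Salem number}. The latter is an algebraic integer $\beta>1$ whose other conjugates have modulus at most $1$, with equality for at least one. The same conclusion follows from (W$_1$).

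\begin{Prop}\label{nec}
If $\beta>1$ has property (W$_1$), then $\beta$ is a Pisot or a Salem number.
\end{Prop}

Barge settled the Pisot case in his solution of the Pisot conjecture for $\beta$-substitutions.

\begin{Thm}[\cite{Barge}]\label{barge}
If $\beta$ is a Pisot number and $0\le t\in\Z[1/\beta]$, then the set of $y\in\Fin$ with $y+t\in\Fin$ is dense in $[0,\infty)$.
\end{Thm}

The Salem case was left open in \cite{ARS}, and we have not found a proof of (W) for any Salem number in the literature. The Pisot arguments rest on the fact that an orbit in $\Z[\beta]$ has bounded conjugates, so that only finitely many states occur. For a Salem number, the conjugates on the unit circle are expected to move like a random walk (\cite{Boyd}), and Schmidt's conjecture \cite{Sch} that all these orbits are finite is open. Our main theorem needs no periodicity assumption, not even on the expansion of $1$.

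\begin{Thm}\label{main}
If $\beta$ is a Salem number and $0\le t\in\Z[1/\beta]$, then the set of $y\in\Fin$ with $y+t\in\Fin$ is dense in $[0,\infty)$.
\end{Thm}

\begin{Cor}\label{class}
For $\beta>1$, the following conditions are equivalent.
\begin{description}
\item[(i)] $\beta$ is a Pisot or a Salem number.
\item[(ii)] For every finite set $F\subset\Z[1/\beta]\cap[0,\infty)$, the set of $y\geq 0$ with $y+F\subset\Fin$ is dense in $[0,\infty)$.
\item[(iii)] $\beta$ has property (W).
\item[(iv)] $\beta$ has property (W$_1$).
\end{description}
\end{Cor}

In section \ref{sec:pre}, we attach a compact set $R\subset\R$ to the conjugate $1/\beta$. The proof then divides according to its Lebesgue measure. In section \ref{sec:pos}, we treat positive measure by comparing two tilings of the line at the first point where they differ. For measure zero, we study a hypothetical failure of Theorem \ref{main} through its conjugates on the unit circle. Section \ref{sec:diff} shows that failures avoid arbitrarily large balls. Section \ref{sec:move} shows that a single failure produces failures in every ball of a fixed radius. In section \ref{sec:proof}, we deduce the statements above.

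\section{Preliminary}\label{sec:pre}

We write $|\cdot|$ for Lebesgue measure. The letters $c,C$ denote positive constants. They may change from line to line and depend on the objects fixed in an argument, but not on running indices.

\subsection{Cylinders and tails}

Let $\beta>1$. A \emph{cylinder of level $n$} is a maximal interval in $[0,1)$ on which $a_1,\dots,a_n$ are constant. It has the form $[p,p+\lambda)$ with $0<\lambda\le\beta^{-n}$, and $T^n(x)=\beta^n(x-p)$ on it. It is \emph{full} if $\lambda=\beta^{-n}$. The left endpoints form the set $P_n=T^{-n}(0)$. Thus $\#P_n\ge\beta^n$, the set $\Fin\cap[0,1)=\bigcup_nP_n$ is dense in $[0,1)$, and $\beta\,\Fin=\Fin$.

As in \cite{Tak}, the \emph{$\beta$-fractional part} of $x\ge0$ is $\{x\}_\beta=T^n(\beta^{-n}x)$, where $n\geq0$ is arbitrary subject to $x<\beta^n$. A \emph{$\beta$-integer} is a number $b\ge0$ with $\{b\}_\beta=0$. The $\beta$-integers below $\beta^n$ form the set $\beta^nP_n$. We write $x\sim y$ if $\{\beta^nx\}_\beta=\{\beta^ny\}_\beta$ for all large $n$, that is, if $x$ and $y$ differ in only finitely many digits. So $\Fin$ is the class of $0$.

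\begin{Obs}\label{basic}\
\begin{description}
\item[(1)] If $[p,p+\lambda)$ is a cylinder and $0\le\xi<\lambda$, then $a_k(p+\xi)=a_k(p)+a_k(\xi)$ for all $k$. In particular, $[p,p+\beta^{-k})$ is a full cylinder for all large $k$.
\item[(2)] If $x\sim y$, then $x+\xi\sim y+\xi$ for all small $\xi\ge0$.
\item[(3)] Every $x\in[0,1)$ lies in full cylinders of arbitrarily high level.
\end{description}
\end{Obs}

\begin{proof}
For (1), if $n$ is the level, then $T^n(p+\xi)=\beta^n\xi=T^n(\xi)$. For (2), note that $\{\beta^n(x+\xi)\}_\beta=\{\beta^nx\}_\beta+\beta^n\xi$ for fixed $n$ and small $\xi\geq0$. For (3), a non-full cylinder has the same right endpoint as the cylinder of the preceding level which contains it. The cylinders containing $x$ are half-open and shrink to $x$, so their right endpoints cannot be eventually constant.
\end{proof}

Let $\mathcal Lf(x)=\beta^{-1}\sum_{T(y)=x}f(y)$. We use the following classical result.

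\begin{Thm}[\cite{Ren,Par,Roh,HK}]\label{mix}
The map $T$ has an ergodic invariant probability density $\rho$ which is right-continuous and bounded away from $0$ and $\infty$. There is $\kappa\in[1/\beta,1)$ such that $\sup_x\bigl|\mathcal L^n1_I(x)-|I|\rho(x)\bigr|\le C\kappa^n$ for all intervals $I=[x_1,x_2)\subset[0,1)$.
\end{Thm}

The estimate is the spectral gap of $\mathcal L$ on functions of bounded variation. It holds at every point because both functions are right-continuous. With $\bar a=\int a_1\rho$, it gives
\begin{equation}\label{count}
\#(P_n\cap I)\le C\beta^n(|I|+\kappa^n),\qquad\Bigl|\int_I(a_k-\bar a)\Bigr|\le C\min\{|I|,\kappa^k\}.
\end{equation}

\subsection{Conjugates of a Salem number}

From here to the end of section \ref{sec:move}, $\beta$ is a Salem number. Its conjugates are $\beta^{\pm1},\zeta_1^{\pm1},\dots,\zeta_m^{\pm1}$, where $m\ge1$ and the $\zeta_j$ are non-real of modulus $1$. Since $\beta$ is a unit,
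\[
\Lambda:=\Z[\beta]=\Z[1/\beta].
\]
For $x\in\Q(\beta)$, let $x'\in\R$ be its image under $\beta\mapsto1/\beta$, and let $z(x)\in\C^m$ be the vector of its images under $\beta\mapsto\zeta_j$. We give $\C^m=\R^{2m}$ its real inner product. Then $z(\beta x)=Zz(x)$ for the isometry $Z=\mathrm{diag}(\zeta_1,\dots,\zeta_m)$. The map $x\mapsto(x,x',z(x))$ sends $\Lambda$ onto a lattice of $\R^2\times\C^m$. Taking the norm gives Garsia's separation estimate (cf.\ \cite{Gar}):
\begin{equation}\label{norm}
|x|\,|x'|\,\|z(x)\|^{2m}\ge1\qquad(0\ne x\in\Lambda).
\end{equation}
Put $M=\beta^2/(\beta-1)$. A $\beta$-integer $b<\beta^n$ satisfies $0\le b'\le M$ and $\|z(b)\|\le Cn$. Hence
\begin{equation}\label{sep}
\text{distinct elements of $\beta^n(P_n-P_n)$ differ by at least $cn^{-2m}$}\qquad(n\geq1).
\end{equation}

Following the construction of dual tiles (\cite{Thu,A02}), define for $x\in[0,1)$
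\[
R(x)=\overline{\{(\xi-x)'\mid\xi\ge0,\ \{\xi\}_\beta=x\}}\subset[0,M],\qquad R=R(0).
\]
If $b$ is a $\beta$-integer and $\{b+y\}_\beta=y$, then $\{b+x\}_\beta=x$ for $0\le x\le y$. So $R(x)$ decreases as $x$ increases. Splitting off the last $n$ digits of the integer part gives
\begin{equation}\label{seteq}
R(x)=\bigcup_{0\le\xi<\beta^n,\ \{\xi\}_\beta=x}\bigl((\xi-x)'+\beta^{-n}R(\beta^{-n}\xi)\bigr).
\end{equation}

\begin{Obs}\label{posmeas}
Suppose that, for infinitely many $n$, there are at least $c\beta^n$ elements of $P_n$ whose conjugates $p'$ differ pairwise by at least $c$. Then $|R|>0$.
\end{Obs}

\begin{proof}
The points $\beta^{-n}p'$ lie in $R$. So the $c\beta^{-n}$-neighborhood of the compact set $R$ has measure at least $c^2$.
\end{proof}

Finally, put
\[
H=\{q-p\mid p,q\in\Fin\cap[0,1)\},
\]
and let $G$ be the set of $t\in\Lambda$ for which $\{y\in\Fin\mid y+t\in\Fin\}$ is dense in $[\max\{0,-t\},\infty)$. Theorem \ref{main} says that $G=\Lambda$.

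\begin{Obs}\label{group}
If $1\in G$, then $G=\Lambda$.
\end{Obs}

\begin{proof}
Clearly $G=-G=\beta G$, so it suffices to check closure under addition. Let $t_1\ge t_2$ be in $G$, and let $I$ be an open interval with $I,\,I+t_1+t_2\subset(0,\infty)$. Then $I+t_1\subset(0,\infty)$. By Observation \ref{basic}-(2), $y\sim y+t_1$ on a subinterval of $I$. In it there is $y$ with $y+t_1,\,y+t_1+t_2\in\Fin$, and then $y\in\Fin$.
\end{proof}

\section{The Case of Positive Measure}\label{sec:pos}

This section is devoted to the following theorem.

\begin{Thm}\label{pos}
If $|R|>0$, then $G=\Lambda$.
\end{Thm}

\subsection{Preparation for the Proof of Theorem \ref{pos}}

Assume $|R|>0$ and put $K=\beta^{-1}R(1/\beta)$. By \eqref{seteq} with $n=1$ and monotonicity,
\begin{equation}\label{K}
K\subset R(x)\subset R\subset\{0\}\cup\bigcup_{k\ge0}\ \bigcup_{a=1}^{\lfloor\beta\rfloor}\beta^{-k}(a+K)\qquad(0\le x<1).
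\end{equation}
In particular $|K|>0$. The next lemma follows standard arguments for self-affine tiles (cf.\ \cite{LW}).

\begin{Lem}\label{pack}\
\begin{description}
\item[(1)] For almost every $x$ and all $n$, the sets in the union \eqref{seteq} are disjoint up to null sets.
\item[(2)] There is $\ep_0>0$ with $|\delta'|\ge\ep_0$ for all $0\neq\delta\in H$.
\item[(3)] $K$ contains a nonempty open interval $I_0$.
\end{description}
\end{Lem}

\begin{proof}
(1) By \eqref{seteq}, the monotone function $f(x)=|R(x)|$ satisfies $f\le\mathcal L^nf$. Both sides have the same integral, so they agree almost everywhere.

(2) Let $p\ne q$ be in $P_n$. For small $x>0$, both $\beta^np+x$ and $\beta^nq+x$ occur as $\xi$ in \eqref{seteq}. By (1) and \eqref{K}, $|(p'+K)\cap(q'+K)|=0$. Since $|K\cap(K+s)|\to|K|$ as $s\to0$, the claim follows.

(3) Let $y$ be a density point of $R$. We have $\beta^n(R-y)\subset\bigcup_{p\in P_n}(p'-\beta^ny+R)$. By (2), boundedly many of these translates meet $[0,1]$, and they cover a part of $[0,1]$ whose measure tends to $1$. Passing to convergent translations, we find that finitely many translates of $R$ cover $[0,1]$. By Baire's theorem $R$ has interior, and by \eqref{K} so does $K$.
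\end{proof}

Call $u\in(0,1)$ \emph{typical} if Lemma \ref{pack}-(1) holds at every $T^k(u)$ and the orbit of $u$ visits each cylinder infinitely often. Almost every $u$ is typical. For $n\ge0$ put
\begin{gather*}
Y_n(u)=\{h\in\Lambda\mid0\le h+u<\beta^n,\ h+u\sim u\},\qquad Y(u)=\bigcup_nY_n(u),\\
R_n(h,u)=h'+\beta^{-n}R\bigl(\beta^{-n}(h+u)\bigr),
\end{gather*}
where $R(x)=\emptyset$ for $x\ge1$. If $h_1,h_2\in Y_n(u)$, then $\beta^{-n}(h_1-h_2)\in H$. Hence
\begin{equation}\label{locfin}
|h_1'-h_2'|\ge\ep_0\beta^{-n}\qquad(h_1\ne h_2\in Y_n(u)).
\end{equation}

\begin{Lem}\label{tiling}
If $u$ is typical and $n\ge0$, then the sets $R_n(h,u)$, $h\in Y_n(u)$, cover $\R$ and are disjoint up to null sets.
\end{Lem}

\begin{proof}
Let $b_k=\beta^ku-T^k(u)$. Apply \eqref{seteq} at $x=T^k(u)$ with $n+k$ in place of $n$, and write $\xi=\beta^k(h+u)$. This gives
\[
\beta^k\bigl(R(T^k(u))-b_k'\bigr)=\bigcup\bigl\{R_n(h,u)\bigm|h\in Y_n(u),\ \{\beta^k(h+u)\}_\beta=T^k(u)\bigr\},
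\]
a union which is disjoint up to null sets. The index sets increase to $Y_n(u)$, and the left-hand side contains $\beta^k(I_0-b_k')$.

Choose a $\beta$-integer $b$ with $b'\in I_0$. Then choose $j$ with $b<\beta^j$ and $[b',b'+M\beta^{-j}]\subset I_0$. Whenever $T^{k-j}(u)$ lies in the level $j$ cylinder of $\beta^{-j}b$, the number $b_k'$ lies in this compact subinterval of $I_0$. This happens for infinitely many $k$, so the sets cover $\R$.
\end{proof}

For $h\in\Lambda$ with $h+u\ge0$ and $n\geq 0$, define the truncation $\pi^u_n(h)\in\Lambda$ by
\[
\pi_n^u(h)+u=\beta^n\{\beta^{-n}(h+u)\}_\beta .
\]
This deletes from $h+u$ the digits of $\beta^j$ for all $j\ge n$. Therefore
\begin{equation}\label{trunc}
\pi_n^u(h)+u\sim h+u,\qquad0\le h'-\pi^u_n(h)'\le M\beta^{-n}.
\end{equation}

\subsection{Proof of Theorem \ref{pos}}

\begin{proof}[Proof of Theorem \ref{pos}]
Let $u<v$ be typical. We show:
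\begin{equation}\label{claim}
\text{if $h\in Y(u)$ and $h'>M$, then $h\in Y(v)$.}
\end{equation}
This suffices. Indeed, let $\beta^j>M$ and let $v$ be typical. For small typical $u<v$ we have $\beta^{-j}\in Y(u)$ by Observation \ref{basic}-(2), so $v+\beta^{-j}\sim v$. Hence $x+1\sim x$ for almost every $x\in(0,\beta^j)$. As $j$ is arbitrarily large, Observation \ref{basic}-(2) gives $1\in G$, and Observation \ref{group} applies.

Among the $h\in\Lambda$ with $h+u\ge0$, consider the three sets
\[
A=Y(u)\cap Y(v),\qquad D=Y(u)\setminus Y(v),\qquad E=\{h\in Y(v)\setminus Y(u)\mid h+u\ge0\}.
\]
Let $\ell(h)$ be the least $\ell\ge0$ such that $h+u$ and $h+v$ have the same digit at $\beta^j$ for all $j\ge\ell$. This is the length of the carry. For $n\ge\ell(h)$ we have $\pi^u_n(h)=\pi^v_n(h)$, and this element belongs to whichever of $A,D,E$ contains $h$. If $\ell=\ell(h)\ge1$, then deleting the digits of $h+v$ below $\beta^{\ell-1}$ leaves a number larger than $h+u$. Since $v-u<1$, it follows that
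\begin{equation}\label{carry}
\pi^v_{\ell-1}(h)=\pi^v_0(h),\qquad0\le h'-\pi_0^v(h)'\le M\beta^{1-\ell}.
\end{equation}

Let $A_n$, $D_n$, $E_n$ be the unions of the sets $R_n(h,v)$ over $h$ in $A$, $D$, $E$ respectively. By \eqref{seteq}, $R_n(h,v)$ is the union of the $R_{n+1}(h_1,v)$ with $\pi_n^v(h_1)=h$, and $h+u\geq0$ implies $\ell(h_1)\le n$. So $A_n$, $D_n$, $E_n$ increase with $n$. We prove \eqref{claim} in four steps.

\medskip
(i) \emph{For a bounded interval $B$ and $n\geq1$, we have $|B\cap(D_n\triangle E_n)|\le Cn^{2m}\beta^{-n}$.}

Since $R_n(h,v)\subset R_n(h,u)$, Lemma \ref{tiling} shows that $A_n\cap D_n$ and $A_n\cap E_n$ are null. So it suffices to bound the parts of $B$ outside $A_n\cup E_n$ and outside $A_n\cup D_n$.

The first part is covered by the $R_n(h,v)$ with $h\in Y(v)$ and $h+u<0$. These $h$ lie in $Y_0(v)$, so by \eqref{locfin} this part has measure at most $C\beta^{-n}$.

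The second part is covered by the sets $R_n(h,u)\setminus R_n(h,v)$ with $h\in Y_n(u)$. For those meeting $B$, the element $\pi^u_0(h)$ lies in a fixed finite set, by \eqref{locfin} and \eqref{trunc}. Also $h-\pi_0^u(h)\in\beta^nP_n$. By \eqref{sep}, we can divide these $h$ into at most $Cn^{2m}$ families, in each of which the intervals $[h+u,h+v]$ are disjoint. The function $|R(x)|$ is monotone with values in $[0,M]$, so each family contributes at most $M\beta^{-n}$. This proves (i).

\medskip
(ii) \emph{The first point of disagreement.}

Suppose that \eqref{claim} fails. By (i), $\bigcup D_n$ and $\bigcup E_n$ agree up to a null set. Both meet $I_0\subset R(v)\subset A_0$ in a null set. For $h\in D\cup E$ and large $n$, the set $R_n(h,v)$ has positive measure and lies in $[h',h'+M\beta^{-n}]$. In particular $h'\notin I_0$.

Fix $y_*\in I_0$ and let $y_0$ be the essential infimum of $(y_*,\infty)\cap\bigcup D_n$. Since $D_n$ and $E_n$ increase and the diameters of their tiles tend to $0$, we get
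\begin{equation}\label{y0}
y_*<y_0=\inf\{h'\mid h\in D,\ h'>y_*\}=\inf\{h'\mid h\in E,\ h'>y_*\}<\infty .
\end{equation}
We use the following fact twice.
\begin{quote}
$(*)$ Let $X$ be $D$ or $E$. If $h_i\in X$, $h_i'\to y_0$ and $\ell(h_i)$ is bounded, then $y_0=g'$ for some $g\in X$.
\end{quote}
To see this, fix $n\ge\sup\ell(h_i)$ with $M\beta^{-n}<y_0-y_*$. By \eqref{locfin}, the truncation $\pi^u_n(h_i)=\pi_n^v(h_i)$ has a constant value $g\in X$ along a subsequence. Then $y_*<g'\le y_0$ by \eqref{trunc}, and $g'=y_0$ by \eqref{y0}.

\medskip
(iii) \emph{There is $g\in Y(v)$ with $g'=y_0$, and $|E_k\cap[y_0,y_0+C\beta^{-k}]|\ge|K|\beta^{-k}$ for infinitely many $k$.}

Take $h_i\in E$ with $h_i'\to y_0$. If $\ell(h_i)$ has a bounded subsequence, then $(*)$ gives $g\in E$, and we use the sets $R_k(g,v)$. Otherwise $\ell(h_i)\to\infty$. By \eqref{carry}, the conjugates of $\pi_0^v(h_i)\in Y_0(v)$ tend to $y_0$. By \eqref{locfin}, these elements are eventually equal to some $g$ with $g'=y_0$. For $k=\ell(h_i)$, the element $\pi_k^v(h_i)\in E$ has the form $g+a\beta^{k-1}$ with a digit $a$. We use the set $R_k(g+a\beta^{k-1},v)$.

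\medskip
(iv) \emph{The contradiction.}

By (iii), $E_k\subset E_{2k}$, and (i) with $n=2k$, there are infinitely many $k$ and elements $h_k\in D$ with
\[
h_k+v<\beta^{2k},\qquad|h_k'-g'|\le C\beta^{-k}.
\]
Put $\ell_k=\ell(h_k)\le2k$. If $\ell_k$ has a bounded subsequence, then $(*)$ and the injectivity of conjugation give $g\in D$. This contradicts $g\in Y(v)$.

So $\ell_k\to\infty$. Let $f_k=\pi_0^v(h_k)$. Then $|f_k|<1$, and $|f_k'-g'|\le C\beta^{-\ell_k/2}$ by \eqref{carry}. Moreover, $\pi_0^u(h_k)$ lies in a finite set, and $f_k-\pi^u_0(h_k)$ is a polynomial in $\beta$ of degree less than $\ell_k$ with bounded coefficients. Hence $\|z(f_k-g)\|\le C\ell_k$. By \eqref{norm}, $f_k=g$ for large $k$. But then $h_k+v\sim g+v\sim v$, contrary to $h_k\in D$.
\end{proof}

\section{Differences of Finite Expansions}\label{sec:diff}

\begin{Def}
A pair $(J,\delta)$ consists of a nonempty interval $J=[x_1,x_2)$ and a real number $\delta$ with $J,\,J+\delta\subset[0,1)$. It is separated if $\delta\in\Lambda$ and no $x\in J$ satisfies $x,\,x+\delta\in\Fin$.
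\end{Def}

If $G\ne\Lambda$, then multiplication by a small power of $\beta$ produces a separated pair. Our goal in this section is the following.

\begin{Thm}\label{thick}
Suppose $|R|=0$. For every $r\ge1$ there is $z_*\in\C^m$ such that no separated pair $(J,\delta)$ satisfies
\begin{equation}\label{ball}
|J|\ge1/r,\qquad|\delta'|\le r,\qquad\|z(\delta)-z_*\|\le r.
\end{equation}
\end{Thm}

\subsection{Relations with four terms}

Let $\Delta(x,y)=y-x$. For a subset $U$ of the plane, put $\Delta_0(U)=\Delta(U\cap\Fin^2)$. Thus $H=\Delta_0([0,1)^2)$. A \emph{square of level $n$} is a product $Q$ of two full cylinders of level $n$. Then $\Delta(Q)$ is an open interval of length $2\beta^{-n}$, and $\Delta_0(Q)=d+\beta^{-n}H$, where $d\in P_n-P_n$ is its midpoint.

\begin{Lem}\label{four0}
If $U,V\subset(0,\infty)^2$ are open and $\Delta(U)\cap\Delta(V)\ne\emptyset$, then $\Delta_0(U)\cap\Delta_0(V)\ne\emptyset$.
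\end{Lem}

\begin{proof}
After shrinking and scaling, we may assume $U,V\subset(0,1)^2$. Let $W\subset(0,1)^2$ be open and $s\in\Delta(W)$. There is $p\in\Fin$ with $(p,p+s)\in W$. By Observation \ref{basic}-(1),(3), this point lies in arbitrarily small squares. So the intervals $\Delta(Q)$, with $Q\subset W$ a square, form a Vitali cover of $\Delta(W)$.

Suppose $\Delta_0(U)\cap\Delta_0(V)=\emptyset$. Take a compact interval $I\subset\Delta(U)\cap\Delta(V)$ of positive length. By Vitali's theorem, choose finitely many squares in $U$ whose images under $\Delta$ are disjoint subsets of $I$ and nearly fill $I$. Do the same with squares in $V$. Do the same for $(-1,1)\setminus I$ with squares in $(0,1)^2$. The total length can be made close to $2+|I|$. We obtain squares $Q_1,\dots,Q_N$, of levels $n_i\geq1$, such that
\[
\sum_i\beta^{-n_i}>1\quad\text{and the sets }\Delta_0(Q_i)=d_i+\beta^{-n_i}H\text{ are pairwise disjoint.}
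\]
The maps $S_i(x)=d_i+\beta^{-n_i}x$ send $H$ injectively to disjoint subsets of $H$. So for fixed $k$ the numbers $S_{i_1}\cdots S_{i_k}(0)$ are distinct. Since the cylinders are full, each of them lies in $P_n-P_n$ with $n=n_{i_1}+\dots+n_{i_k}\le Ck$. By \eqref{sep},
\[
\Bigl(\sum_i\beta^{-n_i}\Bigr)^k\le\sum_{n\le Ck}\beta^{-n}\,\#(P_n-P_n)\le Ck^{2m+1}.
\]
This is false for large $k$.
\end{proof}

\begin{Lem}\label{four}
Let $t\in\Lambda$, and let $U,V\subset(0,\infty)^2$ be open with $(\Delta(U)+t)\cap\Delta(V)\ne\emptyset$. Then there are nonempty open sets $U_1\subset U$ and $V_1\subset V$ with
\[
\Delta(U_1)+t=\Delta(V_1),\qquad\Delta_0(U_1)+t=\Delta_0(V_1).
\]
\end{Lem}

\begin{proof}
It is enough to find $\mathbf p\in U\cap\Fin^2$ and $\mathbf q\in V\cap\Fin^2$ with $\Delta(\mathbf p)+t=\Delta(\mathbf q)$. For then $U_1=\mathbf p+(0,\ep)^2$ and $V_1=\mathbf q+(0,\ep)^2$ work for small $\ep$, by Observation \ref{basic}-(2). We may also shrink $U$ so that $\Delta(U)+t\subset\Delta(V)$.

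Let $\Gamma$ be the set of $t$ for which the lemma holds for all $U,V$. Then $\Gamma=-\Gamma=\beta\Gamma$, and $0\in\Gamma$ by Lemma \ref{four0}. Let $t=t_1+t_2$ with $t_1,t_2\in\Gamma$. Apply the case $t_1$ to $U$ and $(0,\infty)^2$, obtaining $U_1$ and $W$. Then apply the case $t_2$ to $W$ and $V$. This shows $t\in\Gamma$.

It remains to treat $t=1$. For large $n$, both $p=\beta^n$ and $p+1$ lie in $\Fin$. So $y\sim y+1$ on an interval $(p,p+\ep)$. Let $W=(0,\infty)\times(p,p+\ep)$, with $n$ so large that $\Delta(W)$ meets $\Delta(U)$. The case $0$ gives a nonempty open set $W_1\subset W$ with $\Delta(W_1)\subset\Delta(U)$ and $\Delta_0(W_1)\subset\Delta_0(U)$. Let $W_2=\{(x,y+1)\mid(x,y)\in W_1\}$. Then $\Delta(W_2)\subset\Delta(V)$ and $\Delta_0(W_2)\subset\Delta_0(U)+1$. Now apply Lemma \ref{four0} to $W_2$ and $V$.
\end{proof}

\subsection{Proof of Theorem \ref{thick}}

The next argument is familiar from the study of spectra of real numbers (cf.\ \cite{Dro}).

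\begin{Lem}\label{dense}
If $|R|=0$, then $\{\delta'\mid\delta\in H\}$ is dense in $\R$.
\end{Lem}

\begin{proof}
By Observation \ref{posmeas} and $H=-H$, this set contains arbitrarily small positive numbers. Also $\beta^{-1}H\subset H$. So for all $n\geq0$ and $\ep>0$, there is $\delta_1\in\beta^{-n}H$ with $\ep\le\delta_1'<\beta\ep$. For each $\delta\in H$ we have $\delta+\beta^{-n}H\subset H$ when $n$ is large. Starting from $0$, we can therefore increase the conjugate indefinitely by steps in $[\ep,\beta\ep)$ while staying in $H$. Negative values follow by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thick}]
Take an integer $N\ge2r$. Put $\ep=1/N$ and $B_j=(j\ep,(j+1)\ep)$ for $0\le j<N$. There are finitely many $(f,j)$ with $f\in\Lambda$ and
\begin{equation}\label{list}
|f|\le2,\qquad|f'|\le r+1,\qquad\|z(f)\|\le r,\qquad f>-j\ep-\ep/2.
\end{equation}
Let $U=(0,\ep/2)^2$. For each such $(f,j)$ we have $\Delta(U)+f\subset\Delta(B_j\times(0,\infty))$. Repeated use of Lemma \ref{four} gives one nonempty open set $U_1\subset U$ with
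\[
\Delta_0(U_1)+f\subset\Delta_0(B_j\times(0,\infty))\quad\text{for all of them.}
\]
Since $U_1$ contains a square, Lemma \ref{dense} gives $g\in\Delta_0(U_1)$ with $|g'|\le1$. Note that $|g|<\ep/2$. Put $z_*=z(g)$.

Let $(J,\delta)$ be a pair with $\delta\in\Lambda$ which satisfies \eqref{ball}. Then $J$ contains some $B_j$, and $\delta\ge-j\ep$. So $f=\delta-g$ and $j$ satisfy \eqref{list}. Hence $\delta\in\Delta_0(B_j\times(0,\infty))$, and the pair is not separated.
\end{proof}

\section{Motion of Separated Pairs}\label{sec:move}

We now prove the counterpart of Theorem \ref{thick}.

\begin{Thm}\label{synd}
Suppose that $|R|=0$ and that a separated pair exists. Then there is $r\ge1$ such that, for every $z_*\in\C^m$, some separated pair satisfies \eqref{ball}.
\end{Thm}

\subsection{A corrected position}

Let $(J,\delta)$ be a pair. A half-open interval $I\subset J$ is an \emph{$n$-interval} if each of $I$ and $I+\delta$ lies in a cylinder of level $n$. Let $p$ and $q$ be the left endpoints of these cylinders. The \emph{image} of $I$ is the pair
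\[
(T^nI,\delta_1),\qquad\delta_1=\beta^n(\delta-q+p).
\]
If $(J,\delta)$ is separated, then so is this image, and
\begin{equation}\label{sbound}
|\delta_1'|\le|\delta'|+M.
\end{equation}
We want to move $z(\delta)$ in a prescribed direction by choosing $I$. For this we add a correction which makes the mean displacement zero, in the spirit of Gordin's martingale approximation \cite{Gor}. Define
\[
\Psi(x)=\sum_{k\ge1}z(\beta^{-k})\int_0^x(a_k-\bar a)\qquad(0\le x\le1).
\]
By \eqref{count}, $\Psi$ is continuous. Observation \ref{basic}-(1) gives, for every cylinder $[p,p+\lambda)$,
\begin{equation}\label{germ}
\Psi(p+\xi)=\Psi(p)+\Psi(\xi)+\xi z(p)\qquad(0\le\xi\le\lambda).
\end{equation}
If $n$ is its level, then a change of variable gives
\begin{equation}\label{selfsim}
\Psi(p+\xi)=\Psi(p)+\beta^{-n}Z^{-n}\Psi(\beta^n\xi)+\xi\Bigl(z(p)-\bar a\sum_{k=1}^nz(\beta^{-k})\Bigr).
\end{equation}

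For a pair with $J=[x_1,x_2)$, let
\[
\nu(J,\delta)=\frac{\Psi(x_2+\delta)-\Psi(x_2)-\Psi(x_1+\delta)+\Psi(x_1)}{x_2-x_1}.
\]
If $J$ is divided into finitely many intervals $I$, then $\nu(J,\delta)$ is the average of the $\nu(I,\delta)$ weighted by length. By \eqref{count},
\begin{equation}\label{logbound}
\|\nu(J,\delta)\|\le C\bigl(1+\log(1/|J|)\bigr).
\end{equation}
For an $n$-interval $I$ as above, \eqref{selfsim} yields
\begin{equation}\label{nuim}
\nu(I,\delta)=z(q-p)+Z^{-n}\nu(T^nI,\delta_1).
\end{equation}
For $\delta\in\Lambda$, the \emph{corrected position} $\hat z(I,\delta)=z(\delta)-\nu(I,\delta)$ therefore satisfies
\begin{equation}\label{equiv}
\hat z(T^nI,\delta_1)=Z^n\hat z(I,\delta).
\end{equation}
Below, $e$ denotes a unit vector of $\C^m$, and we write $\Psi_e=\langle\Psi,e\rangle$ and $\nu_e=\langle\nu,e\rangle$.

The next lemma restores the length of a pair with almost no loss in a given direction.

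\begin{Lem}\label{restore}
There is $\ell_0\in(0,1)$ with the following property. For all $\ell,\ep>0$ there is $n_0$ such that, for every $e$ and every pair $(J,\delta)$ with $|J|\ge\ell$, some $n$-interval $I$ with $1\le n\le n_0$ satisfies
\[
\beta^n|I|=\ell_0,\qquad\nu_e(I,\delta)\ge\nu_e(J,\delta)-\ep.
\]
\end{Lem}

The proof is given in the Appendix. Strict gains are easy to find when the translation is small.

\begin{Lem}\label{small}
There are $L>2$ and $c_1>0$ such that, for every $e$ and $0<\eta\le1/L$, some $p\in[\eta,(L-1)\eta]$ satisfies $\nu_e([0,p),\eta)\ge c_1$. In particular, $\Psi_e(\cdot+\eta)-\Psi_e$ is not affine on $[0,(L-1)\eta]$.
\end{Lem}

\begin{proof}
The sequence $\langle z(\beta^{-k}),e\rangle$, $k\ge0$, is a trigonometric polynomial in $k$ with mean zero. It does not vanish identically, since the vectors $z(\beta^{-k})$ span $\C^m$ over $\R$. So it takes a positive value. By compactness, there are $N$ and $c$ such that, for every $e$, one of its first $N$ terms is at least $c$. Replacing $e$ by $Z^je$, the same holds for any $N$ consecutive integers $k$.

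Let $\theta=\min\{1,\beta-1\}$ and $L=1+\beta^N/\theta$. Choose $p=\beta^{-k}\in[\eta/\theta,\beta^N\eta/\theta)$ with $\langle z(p),e\rangle\ge c$. Then $k\geq1$, and the level $k$ cylinder of $p$ has length $\theta p\ge\eta$. By \eqref{germ}, $\nu([0,p),\eta)=\eta z(p)/p$. This gives the first assertion with $c_1=c/L$. Applying it to $e$ and $-e$ gives the second.
\end{proof}

\subsection{The function $\Psi_e$ recognizes finite expansions}

Call $x$ and $y$ \emph{$(e,\ell)$-equivalent} if $x,y\in[0,1-\ell]$ and $\Psi_e(x+\cdot)-\Psi_e(y+\cdot)$ is affine on $[0,\ell]$. By \eqref{germ}, every $p\in\Fin\cap[0,1)$ is $(e,\ell)$-equivalent to $0$ for small $\ell$. We prove the converse.

\begin{Prop}\label{recog}
Suppose $|R|=0$. If $y$ is $(e,\ell)$-equivalent to $0$ for some $e$ and $\ell>0$, then $y\in\Fin$.
\end{Prop}

\begin{Obs}\label{classes}\
\begin{description}
\item[(1)] Let $x,y$ be $(e,\ell)$-equivalent, and let each of $[x,x+\ell)$ and $[y,y+\ell)$ lie in a cylinder of level $n$. Then $T^n(x),T^n(y)$ are $(Z^ne,\beta^n\ell)$-equivalent.
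\item[(2)] Distinct points which are $(e,\ell)$-equivalent to $0$ differ by more than $\ell/L$.
\item[(3)] The size of an $(e,\ell)$-equivalence class is bounded in terms of $\ell$ and $\beta$ alone.
\end{description}
\end{Obs}

\begin{proof}
(1) follows from \eqref{selfsim}.

(2) Let $x$ and $x+\eta$ be equivalent to $0$, with $0<\eta\le\ell/L$. Then $\Psi_e(\cdot+\eta)-\Psi_e$ is affine on $[0,\ell-\eta]$, contrary to Lemma \ref{small}.

(3) By Observation \ref{basic}-(3) applied to a finite grid, every interval of length $\ell$ in $[0,1]$ contains a full cylinder of some level $n\le n(\ell)$. Let $x$ and $x+\eta$ be equivalent, with $0<\eta\le\beta^{-n(\ell)}/L$. Apply \eqref{germ} to such a cylinder in $[x,x+\ell]$. It shows that $\Psi_e(\cdot+\eta)-\Psi_e$ is affine on $[0,\beta^{-n}-\eta]$. This again contradicts Lemma \ref{small}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{recog}]
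Suppose $y\notin\Fin$, and let $V=\Q(\beta)+\Q(\beta)y$. If $y\notin\Q(\beta)$, extend conjugation to $V$ by $(s+ty)'=s'$ for $s,t\in\Q(\beta)$. In either case, conjugation on $V$ is additive and $(\beta x)'=\beta^{-1}x'$.

Choose $i$ with $a_i(y)\ne0$ and $\beta^i>y'$. Choose $k\ge i$ so large that $\beta^{-k}\le\ell$ and $[y,y+\beta^{-k})$ lies in one cylinder of level $i$. Define
\[
f(x)=T^k(y+\beta^{-k}x)\qquad(0\le x<1).
\]
The cylinders of level $k$ divide the domain into finitely many intervals, which we call pieces. On a piece, $f(x)-x=\beta^k(y-p)$, where $p\in P_k$ and $p'\ge\beta^i>y'$. Hence
\begin{equation}\label{descent}
c\le x'-f(x)'\le C\qquad(x\in V\cap[0,1)).
\end{equation}
Put $e_1=Z^ke$. By Observation \ref{classes}-(1), $x$ and $f(x)$ are $(e_1,\lambda)$-equivalent whenever $[x,x+\lambda)$ lies in one piece.

Let $n$ be large, let $\lambda=\beta^{-n}$, and let $S$ be the set of points of $V$ which are $(e_1,\lambda)$-equivalent to $0$. Call $x\in S$ \emph{terminal} if $[x,x+\lambda)$ does not lie in one piece. By Observation \ref{classes}-(2), $S$ is finite and has at most $N_0$ terminal points, with $N_0$ independent of $n$. The map $f$ sends the other points of $S$ into $S$. By \eqref{descent}, every orbit starting in $S$ reaches a terminal point.

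Let $x_1,\dots,x_N$ be a longest such orbit, stopped at its first terminal point. By \eqref{descent}, the conjugates of all points of $S$ lie in $N_0$ intervals of length $CN$. Fix $j_0$ with $\beta^{j_0}\min\{1,\beta-1\}\ge1$. By \eqref{germ}, $S$ contains the $N_0+1$ points $\beta^{j-n}$ with $j_0\le j\le j_0+N_0$. Their conjugates differ pairwise by at least $c\beta^n$. Two of them lie in the same interval, so
\[
N\ge c\beta^n.
\]

Let $0<\alpha\le1/2$. For $s\in[0,\lambda/2]$, call $j$ \emph{bad} if $[x_j+s,x_j+s+\alpha\lambda)$ meets $P_n$. Each point lies in at most $L+1$ of the intervals $[x_j,x_j+\lambda]$. So the number of bad indices, averaged over $s$, is at most $2\alpha(L+1)\#P_n\le C\alpha\beta^n$. Fix $\alpha$, independently of $n$, so that this is at most $N/2$. Choose $s$ with at most $N/2$ bad indices.

For the other indices, the points $T^n(x_j+s)$ are pairwise $(Z^ne_1,\alpha)$-equivalent. By Observation \ref{classes}-(3), at least $c\beta^n$ of these indices give one and the same point $x$. For them, $p_j=x_j+s-\beta^{-n}x$ belongs to $P_n$. By \eqref{descent}, the conjugates $p_j'$ differ pairwise by at least $c$. Observation \ref{posmeas} now gives $|R|>0$, a contradiction.
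\end{proof}

\subsection{Proof of Theorem \ref{synd}}

\begin{Prop}\label{step}
Suppose $|R|=0$. There are $c_2,C_2>0$ with the following property. For every separated pair $(J,\delta)$ with $|J|=\ell_0$ and every $e$, there are $n\ge1$ and $j$-intervals $I_j$ $(1\le j\le n)$ such that
\begin{gather}
\beta^j|I_j|\ge c_2,\qquad\|\nu(I_j,\delta)-\nu(J,\delta)\|\le C_2\qquad(1\le j\le n),\label{st1}\\
\beta^n|I_n|=\ell_0,\qquad\nu_e(I_n,\delta)-\nu_e(J,\delta)\ge c_2.\label{st2}
\end{gather}
\end{Prop}

\begin{proof}
Otherwise, there are counterexamples $(J_i,\delta_i,e_i)$ for $c_2=1/i$ and $C_2=i$. Pass to a subsequence converging to $(J,\delta,e)$, where $\delta$ is now a real number. By \eqref{logbound}, $\nu(J_i,\delta_i)$ is bounded. By continuity,
\[
\nu_{e_i}(J_i,\delta_i)\to\sigma:=\nu_e(J,\delta).
\]
We obtain \eqref{st1} and \eqref{st2} for all large $i$ with fixed constants, which is a contradiction.

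\medskip
\emph{Case 1: $\Psi_e(\cdot+\delta)-\Psi_e$ is not affine on $J$.}
There are $\ep>0$ and an interval $I$, with closure in the interior of $J$, such that $\nu_e(I,\delta)>\sigma+3\ep$. For large $i$ we have $I\subset J_i$ and $\nu_{e_i}(I,\delta_i)>\nu_{e_i}(J_i,\delta_i)+2\ep$. Apply Lemma \ref{restore} to $(I,\delta_i)$, and use the resulting interval as $I_j$ for all $j\le n$. Since $n$ is bounded, \eqref{st1} follows from \eqref{logbound}, and the gain in \eqref{st2} is at least $\ep$.

\medskip
\emph{Case 2: $\Psi_e(\cdot+\delta)-\Psi_e$ is affine on $J$.}
Choose $p\in\Fin$ in the interior of $J$ and put $q=p+\delta$. For small $\ell$, the point $q$ is $(e,\ell)$-equivalent to $p$, hence to $0$. So $q\in\Fin$ by Proposition \ref{recog}, and $\sigma=\langle z(q-p),e\rangle$ by \eqref{germ}. Since $(J_i,\delta_i)$ is separated, $\eta=|\delta_i-\delta|$ is positive for large $i$. It tends to $0$.

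By Observation \ref{basic}-(1), we can fix $\alpha>0$ such that $[p,p+3\alpha]$ is in the interior of $J$ and, for every $j\geq 0$, each of $[p,p+3\alpha\beta^{-j})$ and $[q,q+3\alpha\beta^{-j})$ lies in a cylinder of level $j$. Let $k$ be the largest integer with $L\eta\le\alpha\beta^{-k}$. Then $k\to\infty$ with $i$. For $1\le j\le k$ put
\[
I_j=[p+\eta,\ p+\eta+\alpha\beta^{-j}).
\]
This is a $j$-interval of $(J_i,\delta_i)$. The cylinders containing $p$ or $q$ have only finitely many left endpoints altogether. So \eqref{nuim} and \eqref{logbound} give \eqref{st1} for $j\le k$.

If $\delta_i=\delta+\eta$, choose $s\in[\eta,(L-1)\eta]$ by Lemma \ref{small} for the direction $e_i$, and put $I=[p,p+s)$. If $\delta_i=\delta-\eta$, choose $s$ for the direction $-e_i$, and put $I=[p+\eta,p+\eta+s)$. By \eqref{germ}, with the corresponding sign,
\[
\nu(I,\delta_i)=z(q-p)\pm\nu([0,s),\eta),\qquad\text{so}\qquad\nu_{e_i}(I,\delta_i)\ge\sigma+c_1-o(1).
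\]
The interval $I$ is a $k$-interval, and its image has length at least $\alpha/(\beta L)$. Apply Lemma \ref{restore} to this image with direction $Z^ke_i$ and $\ep=c_1/2$, and pull the result back to $I$. By \eqref{nuim}, we get an $n$-interval $I_n\subset I$ such that $n-k\geq1$ is bounded and
\[
\beta^n|I_n|=\ell_0,\qquad\nu_{e_i}(I_n,\delta_i)\ge\sigma+c_1/2-o(1).
\]
This gives \eqref{st2}. Put $I_j=I_n$ for $k<j\le n$. The length of $T^kI_n$ is bounded below, so \eqref{nuim} at level $k$ and \eqref{logbound} give \eqref{st1} for these $j$ too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{synd}]
By Lemma \ref{restore}, there is a separated pair $(J_0,\delta_0)$ with $|J_0|=\ell_0$. Fix it, and let $z_*$ be given. We construct separated pairs $(J_i,\delta_i)$ of length $\ell_0$ and integers $0=n_0<n_1<\cdots$ such that $(J_i,\delta_i)$ is the image of an $n_i$-interval of $(J_0,\delta_0)$. Write
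\[
w_i=Z^{-n_i}\hat z(J_i,\delta_i),\qquad d_i=\|w_i-z_*\|.
\]
Apply Proposition \ref{step} to $(J_i,\delta_i)$ with $e=Z^{n_i}(w_i-z_*)/d_i$, or with any $e$ if $d_i=0$. Let $(J_{i+1},\delta_{i+1})$ be the image of $I_n$, and put $n_{i+1}=n_i+n$. By \eqref{equiv},
\[
w_{i+1}=w_i-Z^{-n_i}\bigl(\nu(I_n,\delta_i)-\nu(J_i,\delta_i)\bigr).
\]
Hence $d_{i+1}\le d_i+C_2$ and $d_{i+1}^2\le d_i^2-2c_2d_i+C_2^2$. Whenever $d_i\ge C_2^2/c_2$, the square $d_i^2$ decreases by at least $C_2^2$. So $d_i\le C_2^2/c_2+C_2$ for all large $i$.

Now let $k$ be any sufficiently large integer, say $n_i<k\le n_{i+1}$. Let $(J,\delta)$ be the image of the interval $I_{k-n_i}$ obtained at stage $i$. It is separated and $|J|\ge c_2$. It is also the image of a $k$-interval of $(J_0,\delta_0)$, so $|\delta'|\le|\delta_0'|+M$ by \eqref{sbound}. By \eqref{st1}, \eqref{equiv} and \eqref{logbound},
\[
\|z(\delta)-Z^kz_*\|\le r_1,
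\]
with $r_1$ independent of $z_*$ and $k$. Since $Z$ is a linear isometry of $\C^m$, there are arbitrarily large $k$ with $\|Z^kz_*-z_*\|\le1$. So $r=\max\{1/c_2,\ |\delta_0'|+M,\ r_1+1\}$ has the required property.
\end{proof}

\section{Classification of Bases with Property (W)}\label{sec:proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
If $|R|>0$, then $G=\Lambda$ by Theorem \ref{pos}. If $|R|=0$, then Theorems \ref{thick} and \ref{synd} together show that no separated pair exists. So again $G=\Lambda$.
\end{proof}

\begin{Remark}
The theorem gives $H=\Lambda\cap(-1,1)$, which is incompatible with Lemma \ref{pack}-(2). So in the end only the case $|R|=0$ occurs.
\end{Remark}

\begin{Remark}
In a Salem base, only finitely many natural numbers have finite beta-expansions. Indeed, let $N=\sum_{j=-l}^kb_j\beta^j$ be one, with $b_k,b_{-l}\ne0$. This equation and its conjugate under $\beta\mapsto1/\beta$ give $\beta^k,\beta^l\le N$. Its conjugate under $\beta\mapsto\zeta_1$ then gives $N\le\beta(2\log_\beta N+1)$. Nevertheless, by Corollary \ref{class}, for every $N$ there are arbitrarily small $y$ such that $y,y+1,\dots,y+N$ all have finite beta-expansions.
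\end{Remark}

\subsection{Proofs of Proposition \ref{nec} and Corollary \ref{class}}

In this subsection, $\beta>1$ is arbitrary. The first proof is the usual argument with conjugates (cf.\ \cite{FS,ARS}).

\begin{proof}[Proof of Proposition \ref{nec}]
Let $k$ be large and $N=\lceil\beta^k\rceil$. By (W$_1$), there is $y\in\Fin$ with $N+y\in\Fin$ and $x:=N+y-\beta^k<1$. By Observation \ref{basic}-(1), $x\sim\beta^k+x$, so $x\in\Fin$. Hence
\[
N-\beta^k=x-y=\sum_{j\ge1}b_j\beta^{-j}
\]
is a finite sum with integers $|b_j|<\beta$. This shows that $\beta$ is an algebraic integer. If $\alpha$ is a conjugate with $|\alpha|>1$, the same equation shows that $N-\alpha^k$ is bounded independently of $k$. So $s_k=\beta^k-\alpha^k$ is bounded. Since $s_{k+1}-\alpha s_k=\beta^k(\beta-\alpha)$, we get $\alpha=\beta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{class}]
Assume (i), and let $I\subset(0,\infty)$ be an open interval. For $t\in F$, Theorem \ref{barge} or Theorem \ref{main}, together with Observation \ref{basic}-(2), gives an open subinterval on which $y\sim y+t$. Repeat this for all $t\in F$, and choose $y\in\Fin$ in the last interval. This proves (ii). Taking $F=\{0,t\}$ shows that (ii) implies (iii). Clearly (iii) implies (iv), and (iv) implies (i) by Proposition \ref{nec}.
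\end{proof}

\section*{Appendix: Proof of Lemma \ref{restore}}

\begin{proof}
Let $\ell_0\in(0,1)$, to be fixed below. For an interval $I\subset J$ of length $\lambda$, let $n\ge1$ be least with $\kappa^n\le\lambda$. Then $\beta^n\lambda\ge1$. Divide $I$ into intervals of length $\ell_0\beta^{-n}$, except that the last one has length in $[\ell_0\beta^{-n},2\ell_0\beta^{-n})$. Call one of them \emph{bad} if it is the last, or if it or its translate by $\delta$ meets $P_n$. The others are $n$-intervals of the required length, and we call them \emph{good}.

By \eqref{count}, the bad intervals have total length at most $C_1\ell_0\lambda$, where $C_1$ depends only on $\beta$. Put $A=\log\beta/\log(1/\kappa)\ge1$. The length $\lambda_1$ of each new interval satisfies
\[
\log(1/\lambda_1)\le\log(\beta/\ell_0)+A\log(1/\lambda).
\]
Fix $\ell_0$ with $C_1\ell_0\le1/(4A)$.

Start with $J$ and repeat the division on the bad intervals. After $j$ rounds, the remaining bad intervals have total length at most $(4A)^{-j}|J|$. Every interval $I$ produced so far satisfies $\log(1/|I|)\le C(2A)^j$, with $C$ depending only on $\ell$ and $\beta$. By \eqref{logbound}, the bad intervals contribute at most $C2^{-j}$ in absolute value to the sum
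\[
\sum_I\frac{|I|}{|J|}\bigl(\nu_e(I,\delta)-\nu_e(J,\delta)\bigr)=0,
\]
taken over the resulting partition of $J$. The good intervals have total weight at least $3/4$. Choose $j$ with $C2^{-j}<3\ep/4$. Then some good interval satisfies $\nu_e(I,\delta)\ge\nu_e(J,\delta)-\ep$, and its level is bounded in terms of $\ell$, $\ep$ and $\beta$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{A02} S. Akiyama, On the boundary of self affine tilings generated by Pisot numbers, \emph{J. Math. Soc. Japan} 54 (2002), 283--308.
\bibitem{A06} S. Akiyama, Positive finiteness of number systems, in \emph{Number Theory: Tradition and Modernization}, Springer, 2006, 1--10.
\bibitem{ARS} S. Akiyama, H. Rao and W. Steiner, A certain finiteness property of Pisot number systems, \emph{J. Number Theory} 107 (2004), 135--160.
\bibitem{Barge} M. Barge, The Pisot conjecture for $\beta$-substitutions, \emph{Ergodic Theory Dynam. Systems} 38 (2018), 444--472; arXiv:1505.04408.
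\bibitem{Boyd} D. W. Boyd, On the beta expansion for Salem numbers of degree 6, \emph{Math. Comp.} 65 (1996), 861--875.
\bibitem{CM} T. O. Carvalho and C. M. Moreira, On finite $\beta$-expansions for the set of natural numbers, arXiv:2507.19604.
\bibitem{Dro} V. Drobot, On sums of powers of a number, \emph{Amer. Math. Monthly} 80 (1973), 42--44.
\bibitem{FS} C. Frougny and B. Solomyak, Finite beta-expansions, \emph{Ergodic Theory Dynam. Systems} 12 (1992), 713--723.
\bibitem{Gar} A. M. Garsia, Arithmetic properties of Bernoulli convolutions, \emph{Trans. Amer. Math. Soc.} 102 (1962), 409--432.
\bibitem{Gor} M. I. Gordin, The central limit theorem for stationary processes, \emph{Dokl. Akad. Nauk SSSR} 188 (1969), 739--741.
\bibitem{HK} F. Hofbauer and G. Keller, Ergodic properties of invariant measures for piecewise monotonic transformations, \emph{Math. Z.} 180 (1982), 119--140.
\bibitem{Hol} M. Hollander, \emph{Linear numeration systems, finite beta expansions, and discrete spectrum of substitution dynamical systems}, Ph.D. thesis, University of Washington, 1996.
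\bibitem{LW} J. C. Lagarias and Y. Wang, Self-affine tiles in $\R^n$, \emph{Adv. Math.} 121 (1996), 21--49.
\bibitem{Par} W. Parry, On the $\beta$-expansions of real numbers, \emph{Acta Math. Acad. Sci. Hungar.} 11 (1960), 401--416.
\bibitem{Ren} A. R\'enyi, Representations for real numbers and their ergodic properties, \emph{Acta Math. Acad. Sci. Hungar.} 8 (1957), 477--493.
\bibitem{Roh} V. A. Rohlin, Exact endomorphisms of a Lebesgue space, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 25 (1961), 499--530.
\bibitem{Sch} K. Schmidt, On periodic expansions of Pisot numbers and Salem numbers, \emph{Bull. London Math. Soc.} 12 (1980), 269--278.
\bibitem{Sid} N. Sidorov, Bijective and general arithmetic codings for Pisot toral automorphisms, \emph{J. Dynam. Control Systems} 7 (2001), 447--472.
\bibitem{Tak} F. Takamizo, Finite beta-expansions of natural numbers, arXiv:2306.01770.
\bibitem{Thu} W. P. Thurston, \emph{Groups, tilings and finite state automata}, AMS Colloquium Lectures, 1989.
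\end{thebibliography}

\end{document}
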